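\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bproof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill $\bullet$\\}
\newcommand{\real}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\comp}{{\mathbb C}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Global rigidity of 2-dimensional point-line frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point-line framework consists of points and oriented lines in the plane, together with a graph $G$ whose edges prescribe some of the point-point distances, point-line distances and line-line angles. It is globally rigid if these data determine it up to isometry. We prove that a generic framework with at least four vertices is globally rigid if and only if $G$ is rigid and has neither a `loose split' nor a `mirror'. These conditions are combinatorial and can be tested in polynomial time. The only graphs excluded from the theorem are the minimally rigid graphs in which every edge joins a point to a line. We show that global rigidity is not a generic property within this family.
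\end{abstract}

\section{Introduction}\label{sec:intro}

A geometric design is usually specified by a list of objects and some of the distances and angles between them, and one wants to know whether this information determines the design. We consider this question for points and lines in the plane, a basic setting of computer aided design. A {\em point-line graph} is a simple graph $G=(V,E)$ whose vertex set is partitioned into a set $P$ of {\em points} and a set $L$ of {\em lines}. We call an edge a {\em bar} if it joins two points, a {\em slider} if it joins a point to a line, and an {\em angle} if it joins two lines. A {\em framework} $(G,p)$ gives each point $u$ a position $p(u)\in\real^2$, and each line $\ell$ an equation $p(\ell)\cdot z+p_0(\ell)=0$ whose normal $p(\ell)\ne 0$ orients the line. Two frameworks on $G$ are {\em equivalent} if they give the same values to
\begin{equation}\label{values}
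\|p(u)-p(v)\|^2,\qquad p(\ell)\cdot p(u)+p_0(\ell),\qquad p(k)\cdot p(\ell),\qquad \|p(\ell)\|^2
\end{equation}
for all bars $uv$, sliders $u\ell$, angles $k\ell$ and lines $\ell$, respectively. The last condition is only a normalisation. Thus a slider fixes a signed distance and an angle fixes a cosine, as for the point-hyperplane frameworks of \cite{E+}. Equivalent frameworks are {\em congruent} if an isometry of the plane carries the points and oriented lines of one to those of the other. We say that $(G,p)$ is {\em globally rigid} if all equivalent frameworks are congruent to it, and {\em rigid} if this is true for all equivalent frameworks sufficiently close to it. It is {\em generic} if its coordinates are algebraically independent over $\rat$.

For generic frameworks with no lines, global rigidity was characterised by Jackson and Jord\'an \cite{JJ}, building on work of Hendrickson \cite{H} and Connelly \cite{C}: when $|V|\ge4$, it holds exactly when $G$ is 3-connected and redundantly rigid. Characterisations have since been found for frameworks with direction and length constraints by Clinch, Jackson and Keevash \cite{CJK}, and for frameworks in which some points lie on fixed lines by Guler, Jackson and Nixon \cite{GJN}.

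When the lines are free to move, rigidity was characterised by Jackson and Owen \cite{JO}. The linearised constraints of a generic framework define the {\em rigidity matroid} $M(G)$ on $E$, with rank function $r$ say, and the framework is rigid if and only if $r(E)=2|V|-3$. In this case we call $G$ {\em rigid}, and {\em minimally rigid} if also $|E|=2|V|-3$. Jackson and Owen expressed $M(G)$ as a Dilworth truncation of the union of two count matroids and gave a polynomial algorithm for $r$. They also raised the problem of global rigidity, which is the subject of this paper.

Connectivity and redundant rigidity do not give the answer. Joining a new point to two lines preserves global rigidity, so neither 3-connectivity nor redundant rigidity is necessary. Nor are they sufficient. Take points $u_1,\dots,u_4$ and, for each $i$ modulo 4, a set $L_i$ of three lines adjacent to $u_i$ and $u_{i+1}$. Add all angles within $L_1\cup L_3$ and within $L_2\cup L_4$. This graph is 3-connected and redundantly rigid. However, we obtain an equivalent framework by reflecting the vectors $p(u_3)-p(u_2)$ and $p(u_1)-p(u_4)$, and the normals of $L_2\cup L_4$, in an axis parallel to the sum of these two vectors.

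We now define the two obstructions to global rigidity. A {\em member} of $G$ is a line or a bar, and $X$ denotes the set of all members. For $Y\sub X$, let $E(Y)$ consist of the bars in $Y$ and the edges incident with lines in $Y$. A {\em split} of $Y$ is a partition of $Y$ into two non-empty sets which are not joined by any angle. A {\em loose split} of $G$ is a split $(X_1,X_2)$ of $X$ with
\[ r(E(X_1))+r(E(X_2))=r(E). \]

The second obstruction uses a count matroid. A {\em bar component} is a connected component of the graph on $P$ formed by the bars. A set of sliders is independent in the {\em slider matroid} $M_S(G)$ if each of its non-empty subsets, meeting $c$ bar components and $m$ lines say, has size at most $2c+m-2$. For $Y\sub X$, let $\Gamma(Y)$ be the graph on $P$ in which $uv$ is an edge if $uv$ is a bar in $Y$, or if there is a line $\ell\in Y$ such that $u\ell$ and $v\ell$ are sliders in the same connected component of $M_S(G)$. Let $\gamma(Y)$ be the number of edges in a maximal forest of $\Gamma(Y)$, and put
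\[ \kappa(X_1,X_2)=\gamma(X_1)+\gamma(X_2)-\gamma(X_1\cup X_2). \]
A {\em mirror} of $G$ is either:
\begin{enumerate}
\item[(M1)] a split $(X_1,X_2)$ of $X$ with $\kappa(X_1,X_2)\le1$, in which neither part consists of a single bar, or
\item[(M2)] a split $(X_1,X_2)$ of $X-\ell_0$ with $\kappa(X_1,X_2)=0$, for some line $\ell_0$.
\end{enumerate}
In the example above, $(L_1\cup L_3,L_2\cup L_4)$ is a mirror. We say that $G$ is {\em exceptional} if it is minimally rigid and all of its edges are sliders. Our main result is as follows.

\begin{theorem}\label{main}
Suppose $(G,p)$ is a generic point-line framework with at least four vertices, and $G$ is not exceptional. Then $(G,p)$ is globally rigid if and only if $G$ is rigid and has no loose split and no mirror.
\end{theorem}

For exceptional graphs there can be no criterion which depends only on the graph.

\begin{theorem}\label{nongeneric}
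There is an exceptional graph with eight vertices which has both a globally rigid generic realisation and a generic realisation which is not globally rigid.
\end{theorem}

If $G$ has no lines then the conditions in Theorem \ref{main} say that $M(G)$ is connected and $G$ is 3-connected, which is one form of the theorem of Jackson and Jord\'an. We do not assume their theorem, and we use no recursive construction of graphs. To prove sufficiency, we take a framework which is not globally rigid and add constraints for as long as a second complex solution survives. A parity argument shows that the pieces whose shape is then determined are either in a strong form of general position, or form two sides of a hinge. A count of equilibrium forces gives a loose split in the first case, and a loose split or a mirror in the second. The idea of applying parity to the common kernel of the stresses is due to Gortler, Healy and Thurston \cite{GHT}; see also Garamv\"olgyi \cite{G} for combinatorial uses of this kernel.

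Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:nec} shows that our conditions are necessary. Sections \ref{sec:max} and \ref{sec:flow} prepare for the proof of Theorem \ref{main} in Section \ref{sec:main}. We prove Theorem \ref{nongeneric} in Section \ref{sec:ex}, and discuss algorithms and open problems in Sections \ref{sec:alg} and \ref{sec:close}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:flow}, $G$ is a rigid point-line graph with $|V|\ge4$ and $(G,p)$ is generic. Rigidity implies that $|X|\ge2$ and that every line is incident with a slider.

\subsection{Constraints and stresses}

Let $W$ be the space of formal real linear combinations of vertices in which the coefficients of the points sum to zero. The {\em basic vectors} of $W$ are the lines and the differences $u-v$ of distinct points, taken up to sign. We identify a bar $uv$ with $u-v$, so that members are basic vectors. A {\em configuration} is a linear map $q:W\to\comp^2$. Its {\em Gram form} is $(a,b)\mapsto q(a)\cdot q(b)$, where the dot product is bilinear. We regard $p$ as a configuration. By genericity, $p$ maps any two linearly independent rational vectors of $W$ to a basis of $\real^2$.

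Write $S^2U$ for the symmetric square of a space $U$, and $\spn{\cdot}$ for linear span. A {\em constraint} is a product $ab\in S^2W$ of two basic vectors. Its {\em value} at $q$ is $q(a)\cdot q(b)$, and we extend this linearly to $S^2W$. Values are taken at $p$ unless stated otherwise. A {\em solution} of a set $\Sigma$ of constraints is a configuration which gives them the same values as $p$ does. It is {\em trivial} if it has the same Gram form as $p$.

For $Y\sub X$, let $\Sigma(Y)$ consist of $a^2$ for $a\in Y$, of $k\ell$ for the angles in $E(Y)$, and of $\ell(u-v)$ for all lines $\ell\in Y$ and distinct points $u,v$ adjacent to $\ell$. Eliminating the numbers $p_0(\ell)$ from (\ref{values}), we see that $(G,p)$ is globally rigid if and only if every real solution of $\Sigma(X)$ is trivial.

The derivative at $p$ of the value of a tensor is given by the linear map
\[ \partial:S^2W\to\real^2\otimes W,\qquad \partial(ab)=p(a)\otimes b+p(b)\otimes a, \]
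whose kernel is $S^2(\ker p)$. By the Jacobian criterion, the values of $\Sigma$ have transcendence degree $\dim\partial\spn\Sigma$ over $\rat$. Define the {\em moment} on $\real^2\otimes W$ by $f\otimes a\mapsto\det(f,p(a))$. If $U$ is a subspace of $W$ which satisfies $p(U)=\real^2$, or is spanned by one basic vector, then
\begin{equation}\label{resolve}
\partial(S^2U)=\{R\in\real^2\otimes U: R\mbox{ has moment zero}\},
\end{equation}
since the left side is contained in the right and both have dimension $2\dim U-1$. The rigidity of $G$ gives $\partial\spn{\Sigma(X)}=\partial(S^2W)$. Hence the Gram form of $p$ is algebraic over the values of $\Sigma(X)$, and the only variations of $p$ which preserve these values to first order are infinitesimal rotations.

A {\em stress} of $\Sigma$ is a tensor $\Omega\in\spn\Sigma$ with $\partial\Omega=0$. A stress of $\Sigma(X)$ has a unique expression
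\[ \Omega=\sum_{\rm bars}\omega_{uv}(u-v)^2+\sum_{\rm sliders}\omega_{u\ell}\,u\ell+\sum_{\rm angles}\omega_{k\ell}\,k\ell+\sum_{\rm lines}\lambda_\ell\,\ell^2, \]
where $\sum_u\omega_{u\ell}=0$ for each line $\ell$. The pairs $(\omega,\lambda)$ which occur are precisely the linear dependences between the derivatives of the functions in (\ref{values}). So the circuits of $M(G)$ are the minimal non-empty supports of the vectors $\omega$, and
\begin{equation}\label{loose}
\mbox{a split $(X_1,X_2)$ of $X$ is loose}\iff\partial\spn{\Sigma(X_1)}\cap\partial\spn{\Sigma(X_2)}=0 .
\end{equation}

We will also use the linear equations
\begin{equation}\label{linear}
p(\ell)\cdot w(u)+c_\ell=\delta_{u\ell}\qquad\mbox{for all sliders }u\ell,
\end{equation}
where the unknowns are real numbers $c_\ell$ and a map $w:P\to\real^2$ which is constant on each bar component. A {\em slider stress} is a dependence $\tau$ between their left sides. This means that $\sum_u\tau_{u\ell}=0$ for each line $\ell$, and $\sum_{u\in Q}\sum_\ell\tau_{u\ell}\,p(\ell)=0$ for each bar component $Q$. Whiteley's theorem on parallel drawings \cite{W} says that, whenever the normals are generic, the linear matroid of these left sides is $M_S(G)$.

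\subsection{The stress quotient}\label{sec:quot}

Let $\Sigma$ be a set of constraints, and let $N$ be the smallest subspace of $W$ such that $S^2N$ contains every stress of $\Sigma$. Put $\ov W=W/N$, write $\bar a$ for the image of $a$ in $\ov W$, and let $\Lambda$ be the image of $\spn\Sigma$ in $S^2\ov W$. Since $N\sub\ker p$, there is an induced map $\bar p:\ov W\to\real^2$. The next two lemmas are versions of results of Connelly \cite{C} and of Gortler, Healy and Thurston \cite{GHT}, respectively. We prove them in the form we need.

\begin{lemma}\label{connelly}
The space of stresses of $\Sigma$ has a basis whose coefficients lie in the field generated by the values of $\Sigma$. Every solution of $\Sigma$ vanishes on $N$.
\end{lemma}

\bproof Let $f$ map each configuration to its vector of values on $\Sigma$, and consider the polynomials $h$ over $\rat$ with $h\circ f=0$. Since $p$ is generic, their gradients at $f(p)$ span the space of dependences between the rows of $df|_p$. This gives the first statement. If $f(q)=f(p)$, then differentiating $h\circ f$ at $q$ shows that these gradients are also dependences between the rows of $df|_q$. So every stress lies in $S^2(\ker q)$, after extending scalars to $\comp$, and hence $q(N)=0$. \eproof

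\begin{lemma}\label{tight}
We have $\Lambda\cap S^2(\ker\bar p)=0$. Hence $\dim(\Lambda\cap S^2U)\le2\dim U-1$ for every non-zero subspace $U$ of $\ov W$.
\end{lemma}

\bproof View each $T\in S^2W$ as a symmetric bilinear form $T[\cdot,\cdot]$ on $W^*$, and let $x,y\in W^*$ be the coordinates of $p$. The annihilator $K$ of $N$ is the common kernel of the stresses. Fix $z\in K$. The functional $T\mapsto T[z,z]$ on $\spn\Sigma$ vanishes whenever $T[x,\cdot]=T[y,\cdot]=0$, so there are $\xi,\eta\in W^*$ with
\begin{equation}\label{square}
T[z,z]=T[x,\xi]+T[y,\eta]\qquad\mbox{for all }T\in\spn\Sigma.
\end{equation}
Let $\Omega$ be a stress, and move $p$ with an arbitrary velocity $(\dot x,\dot y)$. Near a generic point, the space of stresses and its common kernel have constant dimension and vary smoothly. So we can extend $\Omega$ and $z$ to smooth families in these spaces. Differentiating $\Omega[z,z]=0$ gives $\dot\Omega[z,z]=0$. Similarly $\dot\Omega[x,\cdot]=-\Omega[\dot x,\cdot]$ and $\dot\Omega[y,\cdot]=-\Omega[\dot y,\cdot]$. Taking $T=\dot\Omega$ in (\ref{square}), we obtain $\Omega[\dot x,\xi]+\Omega[\dot y,\eta]=0$. As $\Omega$, $\dot x$ and $\dot y$ are arbitrary, $\xi,\eta\in K$.

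Now suppose that the image $\ov T$ of $T\in\spn\Sigma$ lies in $S^2(\ker\bar p)$. Then $T[x,\cdot]$ and $T[y,\cdot]$ vanish on $K$. By (\ref{square}), $T[z,z]=0$ for all $z\in K$, so $\ov T=0$. The second statement follows because $S^2(U\cap\ker\bar p)$ has codimension at most $2\dim U-1$ in $S^2U$. \eproof

We call $U$ {\em tight} if $\dim(\Lambda\cap S^2U)=2\dim U-1$.

\subsection{A line on three points}

The next lemma adapts to lines the arguments for vertices of degree three in \cite{JJS,T}.

\begin{lemma}\label{three}
Let $u_1,u_2,u_3$ be distinct points, $a=u_1-u_3$, $b=u_2-u_3$, and let $\ell$ be a line. Suppose that $\Sigma$ is a set of constraints not involving $\ell$, and that $p(\ell)\otimes F\in\partial\spn\Sigma$ for some non-zero $F\in\spn{a,b}$. Then\\
(a) the values of $a^2,ab,b^2$ are algebraic over the values of $\Sigma$, and\\
(b) every solution of $\Sigma\cup\{\ell^2,\ell a,\ell b\}$ is a solution of $\{a^2,ab,b^2\}$.
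\end{lemma}

\bproof (a) Let $K$ be the field generated by the coordinates of the vertices other than $\ell$. Since $p(\ell)\otimes F$ has moment zero, $p(F)$ is parallel to $p(\ell)$. So $\partial(F^2)\in\partial\spn\Sigma$, and $F$ is a multiple of $a+sb$ for some $s$ which is transcendental over $K$. The space $\partial\spn\Sigma$ is defined over $K$, and therefore contains each of $\partial(a^2)$, $\partial(ab)$ and $\partial(b^2)$. Now apply the Jacobian criterion.

(b) Let $q$ be a solution, and let $A$ and $A'$ be the Gram matrices of $a,b$ at $p$ and $q$. A polynomial relation over $\rat$ between values at $p$ holds at every configuration. So, by (a), the entries and determinant of $A'$ are conjugate to those of $A$ over the field of values of $\Sigma$. In particular, $A'$ is non-singular and algebraic over $K$. The vector $\delta=(p(\ell)\cdot p(a),\,p(\ell)\cdot p(b))^T$ is the same for $q$, so
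\[ \delta^TA^{-1}\delta=p(\ell)\cdot p(\ell)=q(\ell)\cdot q(\ell)=\delta^TA'^{-1}\delta . \]
The entries of $\delta$ are algebraically independent over $K$, and hence $A=A'$. \eproof

\section{Necessary conditions}\label{sec:nec}

\begin{lemma}\label{necmirror}
If $G$ has a mirror then $(G,p)$ is not globally rigid.
\end{lemma}

\bproof Let $(X_1,X_2)$ be a mirror, and let $U_i$ be spanned by the vectors $u-v$ for the edges $uv$ of $\Gamma(X_i)$. Then $U_1\cap U_2$ is a rational subspace of dimension $\kappa(X_1,X_2)$. We choose an axis through the origin as follows. It is spanned by $p(\ell_0)$ in case (M2). In case (M1) it is $p(U_1\cap U_2)$ if this is non-zero, and the $x$-axis otherwise. Let $h$ be a unit normal to the axis and $\rho$ be the reflection in the axis.

There is a map $\zeta:P\to\real$ whose linear extension vanishes on $U_1$ and equals $h\cdot p$ on $U_2$. Put $q(u)=p(u)-2\zeta(u)h$ for each point $u$. Put $q(\ell)=\rho p(\ell)$ for lines in $X_2$, and $q(\ell)=p(\ell)$ for all other lines. Then $q=p$ on $U_1$ and $q=\rho p$ on $U_2$, so $q$ preserves all bars, all angles and the lengths of all normals. Moreover, the error
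\[ \delta_{u\ell}=p(\ell)\cdot p(u)+p_0(\ell)-q(\ell)\cdot q(u) \]
is the same for any two sliders at $\ell$ which lie in the same component of $M_S(G)$. (For $\ell=\ell_0$ this holds because $p(\ell_0)\cdot h=0$.)

The normals of $q$ are generic, since $\rho$ is defined by coordinates of vertices which are not lines of $X_2$. So the restriction of a slider stress of $q$ to a component of $M_S(G)$ is again a slider stress, and sums to zero at each line. Thus $\delta$ is orthogonal to all slider stresses of $q$, and (\ref{linear}) has a solution $(w,c)$ when $p(\ell)$ is replaced by $q(\ell)$. Translating each point $u$ by $w(u)$ and putting $q_0(\ell)=c_\ell$ gives a framework equivalent to $(G,p)$.

At most one member is mapped into the axis by $p$, and such a member is a bar in case (M1) and is $\ell_0$ in case (M2). So we can choose $a_i\in X_i$ with $h\cdot p(a_i)\ne0$. Then $p(a_1)\cdot\rho p(a_2)\ne p(a_1)\cdot p(a_2)$, and the two frameworks are not congruent. \eproof

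We deal with loose splits in two steps.

\begin{lemma}\label{necloose}
Suppose $G$ has a loose split, and either $G$ has an angle or $M(G)$ has a circuit. Then $(G,p)$ is not globally rigid.
\end{lemma}

\bproof Let $(X_1,X_2)$ be a loose split, and let $K_i$ be the field generated by the values of $\Sigma(X_i)$. We first show that, after interchanging $X_1$ and $X_2$ if necessary, there are distinct basic vectors $a,b$ whose Gram matrix is algebraic over $K_1$. This is clear if $G$ has an angle, so suppose that it has none. We may assume that $E(X_1)$ contains a circuit $C$, and by Lemma \ref{connelly} we may choose the corresponding stress $\Omega$ over $K_1$. The equation $\partial\Omega=0$ gives a dependence between the vectors $p(x)$ for the members $x$ corresponding to the edges of $C$ at a point. At a line $\ell$ it says that $p(\sum_u\omega_{u\ell}u)$ is parallel to $p(\ell)$. Thus $C$ has minimum degree at least three, by genericity. As $|C|\le2|V(C)|-2$, some vertex has degree three. If it is a line then we can use Lemma \ref{three}(a). If it is a point then we have a relation $\sum_{i=1}^3c_i\,p(x_i)=0$ in which all $c_i$ and $\|p(x_i)\|^2$ are non-zero elements of $K_1$, and it follows that $p(x_1)\cdot p(x_2)\in K_1$.

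Choose $x\in X_2$ and put $t=\|p(x)\|^2$. Let $K$ be the field of all real numbers which are algebraic over $K_1$ and the ratios of the values of $\Sigma(X_2)$. These ratios are invariant under dilation, so $t$ is transcendental over them. The fields $K_1$ and $K_2$ are algebraically independent by (\ref{loose}), and hence $t$ is transcendental over $K$. Rotate $p$ to a configuration $p'$ with $p'(a)$ on the $x$-axis. Then $p'(a),p'(b)\in K^2$. Since $G$ is rigid, the coordinates of $p'$ generate a finite extension $K'$ of $K(t)$.

The field $K(t)$ has an ordering in which $t<0$. This ordering does not extend to $K'$, where $t$ is a sum of two squares. Every ordering extends to an extension of odd degree (see \cite{Lam}), so $[K':K(t)]$ is even. Therefore the number of embeddings $K'\to\real$ over $K(t)$ is even, and there is an embedding $\sigma$ other than the inclusion. Now $\sigma(p')$ is a real solution of $\Sigma(X)$. It is non-trivial, because it agrees with $p'$ on $a$ and $b$ but is not equal to $p'$. \eproof

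In the remaining case we follow Hendrickson \cite{H} by deleting a bar, but we have to allow for points escaping to infinity.

\begin{lemma}\label{necbar}
Suppose $G$ is minimally rigid, has no angles and has a bar $e$. Then $(G,p)$ is not globally rigid.
\end{lemma}

\bproof We first exclude one kind of degeneration.

\begin{claim}\label{flat}
There is no sequence of frameworks $(G-e,q_j)$ equivalent to $(G-e,p)$ for which the Gram matrix of $(q_j(a))_{a\in X}$ converges to a matrix of rank at most one.
\end{claim}

\bproof Suppose there is such a sequence. Fix a member $a_0\ne e$, taking it to be a line if $L\ne\emptyset$, and rotate each $q_j$ so that $q_j(a_0)$ is horizontal. Then the second coordinate of $q_j(a)$ tends to zero for every $a\in X$. Write $q_j(u)=(x_u,y_u)$, and write the equation of $\ell$ as $\mu_\ell(x+s_\ell y+c_\ell)=0$. Passing to a subsequence, we have $s_\ell\to0$ and $\mu_\ell\to\pm\|p(\ell)\|$. Also $y_u-y_{u^*}\to0$, where $u^*$ is a fixed representative of the bar component of $G$ which contains $u$. Hence the $2|V|-4$ expressions
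\[ (x_u-x_v)^2\quad\mbox{for bars }uv\ne e,\qquad x_u+s_\ell\,y_{u^*}+c_\ell\quad\mbox{for sliders }u\ell, \]
converge to the corresponding values in (\ref{values}), divided by $\pm\|p(\ell)\|$ in the case of a slider. These limits are algebraically independent over $\rat$. So the expressions, as polynomials in their variables, have an image of dimension $2|V|-4$.

Let $c$ be the number of bar components, so that $|L|+c\le|V|-1$. By changing the $c_\ell$ we may assume that one $x_u$ and one $y_{u^*}$ are zero. If $L\ne\emptyset$ then one $s_\ell$ is also zero. The matrix $(s_\ell\,y_{u^*})$ therefore has at most $\max(0,|L|+c-3)\le|V|-4$ degrees of freedom, and there are $|V|-1$ other variables. So the image has dimension at most $2|V|-5$, a contradiction. \eproof

Consider the variety of symmetric bilinear forms on $W$ of rank at most two which agree with the Gram form $A$ of $p$ on $\Sigma(X)\sm\{e^2\}$. It is defined over the field $K$ of real numbers which are algebraic over the values of these constraints. Let $t$ be the function on it given by evaluation at $e^2$. Since $G$ is minimally rigid, the variety is a smooth curve near $A$, with local coordinate $t$, and $t(A)\notin K$. Take the smooth projective model of the component through $A$, and let $O$ be the circle of its real points which contains $A$. Apart from a finite set of {\em special} points, which are defined over $K$, the points of $O$ are distinct real forms of rank two. Their signature can only change at a special point.

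Let $J$ be the maximal connected open subset of $O$ which contains $A$ and whose non-special points are positive semidefinite. Then $t$ maps $J$ continuously to $[0,\infty]$. Suppose that $J$ has an endpoint $z$ at which $t$ is finite. The Gram matrix on $X$ has bounded diagonal as we approach $z$ within $J$, so its entries are regular at $z$. By Claim \ref{flat} it has rank two at $z$. Hence it has a positive definite $2\times2$ principal submatrix on both sides of $z$, contradicting the maximality of $J$.

Thus either $J=O$, or $t$ tends to $+\infty$ at both ends of $J$. As $t$ is strictly monotone near $A$, it takes the value $t(A)$ at a second point of $J$. This point is not special, because $t(A)\notin K$. It is therefore the Gram form of a non-trivial real solution of $\Sigma(X)$. \eproof

\section{Maximal ambiguous systems}\label{sec:max}

A {\em system} is a set of constraints $\Sigma\supseteq\Sigma(X)$ such that $a^2,b^2\in\Sigma$ whenever $ab\in\Sigma\sm\Sigma(X)$. It is {\em ambiguous} if it has a non-trivial solution, real or complex. This property is unchanged if we replace $p$ by any other generic complex configuration, since an automorphism of $\comp$ carries one to the other.

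In this section and the next we assume that $\Sigma(X)$ is ambiguous, and fix a maximal ambiguous system $\Sigma$. The notation of Section \ref{sec:quot} refers to this system. A basic vector $a$ is {\em measured} if $a^2\in\Sigma$. We say that a subspace $U$ of $\ov W$ {\em holds} $a$ if $\bar a\in U$.

\begin{lemma}\label{fold}
Suppose that a tight subspace $U$ holds measured vectors $a,b$ with $ab\notin\Sigma$. Then $U$ holds every measured vector.
\end{lemma}

\bproof Let $\mathcal A$ be the affine space of linear maps $\ov W\to\comp^2$ which agree with $\bar p$ on $U$. Let $\mathcal B$ be the affine space of linear maps $\Lambda\to\comp$ which agree on $\Lambda\cap S^2U$ with evaluation at $\bar p$. Evaluation gives a polynomial map $g:\mathcal A\to\mathcal B$, defined over $\real$. By Lemma \ref{tight},
\[ \dim\mathcal B\le(2\dim\ov W-1)-(2\dim U-1)=\dim\mathcal A. \]
The derivative of $g$ at $\bar p$ is injective, because $G$ is rigid and no non-zero infinitesimal rotation fixes $p(a)$. So there is an integer $D\ge1$ such that all fibres of $g$ outside a proper subvariety of $\mathcal B$ have exactly $D$ points.

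Suppose that $U$ does not hold some measured vector $c$. Then evaluation at $\bar c^{\,2}$ is non-constant on $\mathcal B$, so it is negative on a non-empty open set of real points of $\mathcal B$. The fibres over these points are closed under complex conjugation and contain no real point. Hence $D$ is even. Thus a generic point $p'$ of $\mathcal A$ has $g(p')=g(q')$ for some $q'\in\mathcal A$ with $q'\ne p'$. Since $\bar p\in\mathcal A$, the configuration $p'$ is generic over $\rat$. Both $p'$ and $q'$ map $a,b$ to the basis $p(a),p(b)$. So they give the same value to $ab$, and their Gram forms are different. This shows that $\Sigma\cup\{ab\}$ is ambiguous, contradicting the maximality of $\Sigma$. \eproof

A {\em panel} is a subspace $\Pi$ of $\ov W$ which is maximal subject to being spanned by images of measured vectors and satisfying $S^2\Pi\sub\Lambda$. By Lemma \ref{tight}, $\bar p$ is injective on each panel, so panels have dimension one or two. Any set of measured vectors whose products all belong to $\Sigma$ is held by a panel. Conversely, if a panel holds basic vectors $a,b$, then every solution of $\Sigma$ preserves $a^2$, $ab$ and $b^2$ by Lemma \ref{connelly}, and so these constraints belong to $\Sigma$ by maximality. Writing $W_\Pi$ for the subspace of $W$ spanned by the basic vectors held by $\Pi$, we therefore have $S^2W_\Pi\sub\spn\Sigma$.

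\begin{lemma}\label{panels}
No panel holds all members of $G$. Furthermore, one of the following holds.\\
(a) The sum of any two or three distinct panels is direct.\\
(b) There are exactly two panels. They are 2-dimensional and their intersection is 1-dimensional.
\end{lemma}

\bproof Suppose that a panel holds all members, and let $q$ be a solution of $\Sigma$. After applying a complex orthogonal transformation we have $q=p$ on $X$. Every constraint in $\Sigma(X)$ has a factor in $X$, so the variation $q-p$ preserves its value to first order. Thus $q-p$ is an infinitesimal rotation which vanishes on $X$, and $q=p$. This contradicts the ambiguity of $\Sigma$.

Suppose next that two distinct panels $\Pi_1,\Pi_2$ intersect non-trivially. Neither contains the other, so both are 2-dimensional and $U=\Pi_1+\Pi_2$ is 3-dimensional. As $S^2\Pi_1+S^2\Pi_2$ has dimension five, Lemma \ref{tight} shows that it equals $\Lambda\cap S^2U$ and that $U$ is tight. This space contains no product of a vector in $\Pi_1\sm\Pi_2$ with a vector in $\Pi_2\sm\Pi_1$, and no square of a vector outside $\Pi_1\cup\Pi_2$. By Lemma \ref{fold}, $U$ holds all measured vectors. It follows that each of them is held by $\Pi_1$ or $\Pi_2$, and that there is no other panel. So (b) holds.

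We may now assume that distinct panels intersect trivially. If (a) fails then $f_1+f_2+f_3=0$ for some non-zero vectors $f_i$ in distinct panels $\Pi_i$. The squares $f_i^2$ span $S^2\Pi_0$, where $\Pi_0=\spn{f_1,f_2}$, so $S^2\Pi_0\sub\Lambda$. If two of the three panels were 1-dimensional then $\Pi_0$ would contradict their maximality. So we may assume that $\Pi_1$ and $\Pi_2$ are 2-dimensional. Put $U=\Pi_1\oplus\Pi_2$. Lemma \ref{tight} gives
\[ \Lambda\cap S^2U=S^2\Pi_1\oplus S^2\Pi_2\oplus\spn{f_1f_2}, \]
so $U$ is tight, and holds all measured vectors by Lemma \ref{fold}. Choose a measured vector $c$ held by $\Pi_3$, and write $\bar c=c_1+c_2$ with $0\ne c_i\in\Pi_i$. Then $c_1c_2\in\spn{f_1f_2}$, so $\bar c\in\Pi_0$. Now $\Pi_1+\Pi_0$ is a tight 3-dimensional space which contains $\Pi_1$ and holds $c$. By Lemma \ref{fold} it contains $\Pi_2$, which is impossible. \eproof

\section{Flows}\label{sec:flow}

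We now record the forces which the panels exert on each other in a stress. Assign each member of $G$ to one panel which holds it. For a panel $\Pi$, declare points $u,v$ to be equivalent if $\Pi$ holds $u-v$, and call the equivalence classes the {\em bodies} of $\Pi$. Bodies of different panels are regarded as distinct. A {\em pin} is a pair $(u,\Pi)$ consisting of a point and a panel; it belongs to the body of $\Pi$ containing $u$. A {\em link} is a pair $(B,\ell)$, where $\ell$ is a line, $B$ is a body of the panel to which $\ell$ is assigned, and $B$ contains a neighbour $v_{B\ell}$ of $\ell$.

A {\em preflow} gives a vector $f_{u\Pi}\in\real^2$ to each pin and a real number $s_{B\ell}$ to each link, so that
\begin{enumerate}
\item[(F1)] $\sum_\Pi f_{u\Pi}=0$ for each point $u$,
\item[(F2)] $\sum_{u\in B}f_{u\Pi}=\sum_\ell s_{B\ell}\,p(\ell)$ for each body $B$ of each panel $\Pi$, and
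\item[(F3)] $\sum_Bs_{B\ell}=0$ for each line $\ell$.
\end{enumerate}
It is a {\em flow} if, in addition,
\begin{enumerate}
\item[(F4)] $\sum_u\det(f_{u\Pi},p(u))=0$ for each panel $\Pi$.
\end{enumerate}
Note that (F2) and (F3) imply $\sum_uf_{u\Pi}=0$. The {\em support} of a preflow is its set of non-zero pins and links. We say that these are {\em used}, as are the points, bodies and lines to which they belong.

In case (b) of Lemma \ref{panels}, at most one line is held by both panels. If there is such a line we denote it by $\ell_0$, and call all preflows {\em admissible}. In every other situation there is no line $\ell_0$, and the admissible preflows are the flows.

\begin{lemma}\label{lift}
Let $(f,s)$ be an admissible preflow, and let $\bar f_{u\Pi}$ denote a vector in $\Pi$ with $\bar p(\bar f_{u\Pi})=f_{u\Pi}$.\\
(a) The vectors $\bar f_{u\Pi}$ exist, and $\sum_\Pi\bar f_{u\Pi}=0$ for each point $u$.\\
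(b) Each used line other than $\ell_0$ has at least three used links.
\end{lemma}

\bproof Put $F_\ell=\sum_Bs_{B\ell}v_{B\ell}$, so that $\ell F_\ell\in\spn\Sigma$ by (F3). Put $R_\Pi=\sum_uf_{u\Pi}\otimes u$. If $\ell_0$ exists, we add to each of the two tensors $R_\Pi$ the multiple of $p(\ell_0)^\perp\otimes\ell_0$ which makes its moment zero; the two added terms cancel by (F1). In all cases the $R_\Pi$ have moment zero and sum to zero. With $\ell$ ranging over the lines assigned to $\Pi$, the tensor $R_\Pi-\sum_\ell\partial(\ell F_\ell)$ lies in $\real^2\otimes W_\Pi$ by (F2). So (\ref{resolve}) gives $T_\Pi\in S^2W_\Pi$ such that
\begin{equation}\label{omega}
\Omega_\Pi=T_\Pi+\sum_\ell\ell F_\ell\qquad\mbox{satisfies}\qquad\partial\Omega_\Pi=R_\Pi .
\end{equation}
Then $\Omega=\sum_\Pi\Omega_\Pi$ is a stress of $\Sigma$, and so lies in $S^2N$. Hence $\bar\partial\Omega=0$, where $\bar\partial(ab)=\bar a\otimes b+\bar b\otimes a\in\ov W\otimes W$.

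The coefficient of a point $u$ in $\bar\partial\Omega_\Pi$ lies in $\Pi$ and is mapped to $f_{u\Pi}$ by $\bar p$. This proves (a). A line $\ell\ne\ell_0$ is held by only one panel $\Pi$, and its coefficient in $\bar\partial\Omega$ is the sum of $\ov{F_\ell}$ and a vector in $\Pi$. So $\Pi$ holds $F_\ell$. If $\ell$ had exactly two used links then $F_\ell$ would be a non-zero multiple of the difference of two points in different bodies of $\Pi$, which is impossible. It cannot have exactly one used link, by (F3). \eproof

We will count equations on the support of a preflow. Let $J$, $S$, $n$, $b$ and $m$ be the numbers of used pins, links, points, bodies and lines, and let $k$ be the number of panels with a used pin. There are $2J+S$ real unknowns on the support. Conditions (F1)--(F3) impose at most $2n+2b+m-2$ independent equations on them, since the sum of the equations (F2) follows from (F1) and (F3). If $k\ge1$ then (F4) imposes at most $k-1$ further equations, since the sum of the equations (F4) follows from (F1).

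\begin{lemma}\label{noflow}
In case (a) of Lemma \ref{panels}, every flow is zero.
\end{lemma}

\bproof Suppose not, and choose a non-zero flow with minimal support. The flows which vanish outside this support form a space of dimension at most two, and of dimension one if $k=0$, as otherwise we could eliminate a pin or a link. In either case the count above gives
\begin{equation}\label{upper}
2J+S-2n-2b-m\le k-1 .
\end{equation}
By Lemma \ref{lift}(a), each used point has at least four used pins, so $2n\le J/2$. Using subscripts for the contributions of one panel, put
\[ \sigma_\Pi=\tfrac32J_\Pi+S_\Pi-2b_\Pi-m_\Pi . \]
Then $\sum_\Pi\sigma_\Pi\le k-1$ by (\ref{upper}).

Lemma \ref{lift}(b) gives $m_\Pi\le S_\Pi/3$. So $\sigma_\Pi$ is at least the sum of $\frac32j+\frac23l-2$ over the used bodies of $\Pi$, where the body has $j$ used pins and $l$ used links. By (F2) and genericity, $l\ge3$ if $j=0$, and $l\ge1$ if $j=1$. Hence each term is at least $j/6$, with equality only if $(j,l)$ is $(0,3)$ or $(1,1)$. Thus $\sigma_\Pi\ge J_\Pi/6$ for all panels, and some panel $\Pi$ must have $J_\Pi>0$ and $\sigma_\Pi<1$. For this panel $\sigma_\Pi=1/2$, so $J_\Pi$ is odd and at most three. We cannot have $J_\Pi=1$, because $\sum_uf_{u\Pi}=0$. Hence $J_\Pi=3$, and the three used pins $(u_i,\Pi)$ belong to three distinct bodies, each of which has exactly one used link.

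Now $f_{u_i\Pi}=s_i\,p(\ell_i)$ for some lines $\ell_i$ and non-zero numbers $s_i$. These three forces have sum zero and total moment zero. The first fact shows that the $\ell_i$ are all equal or all distinct. If they were distinct, the second fact would imply that the three straight lines through the $p(u_i)$ in the directions $p(\ell_i)$ are concurrent, contrary to genericity. So the $\ell_i$ all equal a single line $\ell$.

Put $F=\sum_is_iu_i$. In the notation of (\ref{omega}), $\sum_{\Pi'\ne\Pi}\Omega_{\Pi'}$ is a combination of constraints of $\Sigma$ which do not involve $\ell$, and its image under $\partial$ is $-p(\ell)\otimes F$. Also $\ell(u_i-u_j)\in\spn\Sigma$, since each $u_i$ is in the same body of $\Pi$ as a neighbour of $\ell$. By Lemma \ref{three}(b), every solution of $\Sigma$ preserves all products of $\ell$, $u_1-u_3$ and $u_2-u_3$. These products belong to $\Sigma$ by maximality, so some panel holds all three vectors. Only $\Pi$ holds $\ell$. Hence $u_1,u_2,u_3$ lie in the same body of $\Pi$, a contradiction. \eproof

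\begin{lemma}\label{nolinks}
In case (b) of Lemma \ref{panels}, an admissible preflow uses no line other than $\ell_0$.
\end{lemma}

\bproof Call $\bar p(\Pi_1\cap\Pi_2)$ the {\em axis}. By Lemma \ref{lift}(a), all vectors $f_{u\Pi}$ of an admissible preflow lie on the axis, so each pin carries just one real parameter. It follows that the admissible preflows are spanned by those with minimal non-empty support, and that each of these is determined up to a scalar by its support. So it suffices to consider one of them.

Call the pins and the links of $\ell_0$ {\em axial}, and let $m'$ be the number of used lines other than $\ell_0$. We have $J=2n$. Counting equations gives $J+S\le2b+m$ if there is no line $\ell_0$ and $J>0$, and $J+S\le2b+m-1$ otherwise. Thus
\begin{equation}\label{upper2}
J+S\le2b+m',
\end{equation}
and the inequality is strict if no axial element is used.

The normal of a line $\ell\ne\ell_0$ is not on the axis, since $\bar p$ is injective on each panel. By (F2), a used body therefore has at least two used axial elements, or one and at least two other used links, or at least three other used links. Let each used axial element give weight $1$ to its body. Let every other used link give weight $2/3$ to its body and $1/3$ to its line. Each used body receives at least $2$, and each of the $m'$ lines receives at least $1$ by Lemma \ref{lift}(b). So equality holds in (\ref{upper2}). Hence some axial element is used, and the used elements of each used body are either two axial elements or three non-axial links. Setting all non-axial links to zero now leaves a non-zero admissible preflow. By minimality, no such link is used. \eproof

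\section{Proof of Theorem \ref{main}}\label{sec:main}

Suppose first that $(G,p)$ is globally rigid. Then $G$ is rigid, and it has no mirror by Lemma \ref{necmirror}. Since $G$ is not exceptional, Lemma \ref{necbar} shows that $G$ has an angle or $M(G)$ has a circuit. So $G$ has no loose split by Lemma \ref{necloose}.

For the converse, suppose that $G$ is rigid and has no loose split, and that $\Sigma(X)$ is ambiguous. It is enough to show that $G$ has a mirror. We use the notation of Sections \ref{sec:max} and \ref{sec:flow}.

\begin{claim}\label{flowexists}
Suppose there is no line $\ell_0$. Then there is a non-zero flow such that, for each panel $\Pi$, we have $\sum_uf_{u\Pi}\otimes u\in\partial\spn{\Sigma(X_\Pi)}$, where $X_\Pi$ is the set of members assigned to $\Pi$.
\end{claim}

\bproof Each line is held by only one panel, so the two ends of an angle are assigned to the same panel. By Lemma \ref{panels}, at least two of the sets $X_\Pi$ are non-empty. As $G$ has no loose split, (\ref{loose}) gives a stress $\sum_\Pi\Omega_\Pi$ of $\Sigma(X)$, with $\Omega_\Pi\in\spn{\Sigma(X_\Pi)}$, for which some $\partial\Omega_\Pi$ is non-zero. Each line occurs in at most one $\Omega_\Pi$, so we can write $\partial\Omega_\Pi=\sum_uf_{u\Pi}\otimes u$. Together with $s_{B\ell}=\sum_{u\in B}\omega_{u\ell}$, this defines the required flow. \eproof

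By Claim \ref{flowexists} and Lemma \ref{noflow}, case (b) of Lemma \ref{panels} holds. Let $X_i$ be the set of members other than $\ell_0$ which are assigned to $\Pi_i$. Both sets are non-empty, since neither panel holds all members. No angle joins them, since the ends of an angle are held by a common panel.

Let $U_i$ be spanned by the differences of points in the same body of $\Pi_i$. The rational subspace $U_1\cap U_2$ is mapped into the axis by $p$, as is $\ell_0$ if it exists. By genericity,
\begin{equation}\label{meet}
\dim(U_1\cap U_2)\le1,\quad\mbox{and $U_1\cap U_2=0$ if $\ell_0$ exists.}
\end{equation}

\begin{claim}\label{allpre}
No preflow uses a line other than $\ell_0$. If there is no line $\ell_0$, then neither $X_1$ nor $X_2$ consists of a single bar.
\end{claim}

\bproof If $\ell_0$ exists then this is Lemma \ref{nolinks}. Otherwise, consider the flow in Claim \ref{flowexists}. It uses no links and its forces lie on the axis. So $\sum_uf_{u\Pi_1}\otimes u=g\otimes\alpha$ for some non-zero $g\in\real^2$ and $\alpha=\sum_u\alpha_uu\ne0$. Conditions (F1) and (F2) give $\alpha\in U_1\cap U_2$. If some $X_i$ consisted of a single bar then $\alpha$ would be a multiple of this bar, and the other panel would hold all members. This proves the second statement.

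By (\ref{meet}), $\alpha$ is a multiple of a rational vector, so $p(\alpha)\ne0$. Hence $f_{u\Pi_1}=-f_{u\Pi_2}=\alpha_u\,p(\alpha)^\perp$ defines a preflow which uses no links and violates (F4). For preflows the two equations (F4) are equivalent, so we can turn any preflow into a flow by adding a multiple of this one. The first statement now follows from Lemma \ref{nolinks}. \eproof

\begin{claim}\label{gamma}
If $uv$ is an edge of $\Gamma(X_i)$ then $u-v\in U_i$.
\end{claim}

\bproof This is clear for a bar in $X_i$. So suppose that $\ell\in X_i$, and that the sliders $u\ell$ and $v\ell$ lie in the same component of $M_S(G)$. Form a bipartite multigraph $H$ on the bodies, with an edge for each point, joining the two bodies which contain it. We call the set of points in a component of $H$ a {\em cluster}. Every bar component is contained in a cluster.

Conditions (F1) and (F2) ask for vectors on the edges of $H$ with a prescribed net sum at each vertex. Hence numbers $s_{Bk}$ satisfying (F3) extend to a preflow whenever $\sum s_{Bk}\,p(k)=0$ on each component of $H$. For any slider stress $\tau$, the numbers $s_{Bk}=\sum_{w\in B}\tau_{wk}$ have this property, so they vanish for $k\ne\ell_0$ by Claim \ref{allpre}. Thus $\sum_{w\in Q}\tau_{wk}=0$ for each cluster $Q$ and each line $k\ne\ell_0$. The same holds for $k=\ell_0$, because $\sum_{w\in Q}\sum_k\tau_{wk}\,p(k)=0$. Therefore the restriction of $\tau$ to the sliders meeting $Q$ is again a slider stress. It follows that the points of each circuit of $M_S(G)$ lie in one cluster. In particular, $u$ and $v$ lie in one cluster.

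If $u$ and $v$ were in different bodies $B,B'$ of $\Pi_i$, then $s_{B\ell}=1$ and $s_{B'\ell}=-1$, with all other links zero, would extend to a preflow. This would contradict Claim \ref{allpre}. \eproof

Claim \ref{gamma} gives $\kappa(X_1,X_2)\le\dim(U_1\cap U_2)$. By (\ref{meet}) and Claim \ref{allpre}, $(X_1,X_2)$ is a mirror of type (M2) if $\ell_0$ exists, and of type (M1) otherwise. \eproof

\section{Proof of Theorem \ref{nongeneric}}\label{sec:ex}

Let $G$ have points $u_0,\dots,u_3$ and lines $\ell_0,\dots,\ell_3$. Join $\ell_0$ to all four points, and for $i=1,2,3$ join $\ell_i$ to $u_0$, $u_i$ and $u_{i+1}$, where $u_4=u_1$. Then $G$ has $13=2|V|-3$ edges. We count its realisations, using unit normals, for the following signed distances. The point $u_0$ lies on all four lines. For $i=1,2,3$, the point $u_i$ is at distance $1$ from $\ell_0$, and the distances of $u_i$ and $u_{i+1}$ from $\ell_i$ are $\tanh\alpha_i$ and $\tanh\beta_i$.

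We may assume that $p(u_0)=(0,0)$ and $p(\ell_0)=(1,0)$. The only remaining congruence is reflection in the $x$-axis. For $i\ge1$ we have $p(u_i)=(1,y_i)$. Also $p(\ell_i)\ne(\pm1,0)$, so we can write $p(\ell_i)=(\tanh\eta_i,\eps_i/\cosh\eta_i)$ with $\eps_i=\pm1$. The constraints become
\[ y_i\cosh\alpha_i=\sinh(\eps_i(\alpha_i-\eta_i)),\qquad y_{i+1}\cosh\beta_i=\sinh(\eps_i(\beta_i-\eta_i)). \]
Eliminating $\eta_i$ gives
\begin{equation}\label{step}
\arsinh(y_{i+1}\cosh\beta_i)=\arsinh(y_i\cosh\alpha_i)+\eps_i(\beta_i-\alpha_i).
\end{equation}
So the realisations with sign vector $\eps$ correspond bijectively to the fixed points of the composite map $H_\eps:y_1\mapsto y_4$. Reflection replaces $\eps$ by $-\eps$.

Suppose that $\alpha_1=0$, $|\alpha_2|=|\beta_1|$ and $|\alpha_3|=|\beta_2|$. Put $\rho=\cosh\beta_3$ and $\delta=\sum_i\eps_i(\beta_i-\alpha_i)$. Then $H_\eps(\sinh\xi)=\rho^{-1}\sinh(\xi+\delta)$, and the fixed point equation is $e^{2\xi}(e^\delta-\rho)=e^{-\delta}-\rho$. It has one solution, which is simple, if $|\delta|<\log\rho$. It has none if $|\delta|>\log\rho$. We make two choices.
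\[
\begin{array}{c|c|c|c}
(\alpha_i,\beta_i),\ i=1,2,3 & |\delta|\mbox{ for the four pairs }\pm\eps & \log\rho & \mbox{realisations}\\ \hline
(0,2),\ (-2,1),\ (1,2) & 0,\ 2,\ 4,\ 6 & 1.32\ldots & 1\\
(0,1),\ (1,2),\ (2,5) & 1,\ 3,\ 3,\ 5 & 4.30\ldots & 3
\end{array}
\]
The last column counts realisations up to congruence.

These counts are stable under small changes in all thirteen distances. Indeed, each step (\ref{step}) keeps the form $y\mapsto c\sinh(\arsinh(c'y)+c'')$, with $c,c',c''$ depending continuously on the distances. In both cases above, $H_\eps(y)/y$ tends to a limit different from $1$ as $y\to\pm\infty$, and the convergence is locally uniform in these parameters. So no fixed point can appear at infinity, and the simple fixed points persist.

Thus the realisable vectors of distances contain an open subset of $\real^{13}$. This shows that $E$ is independent in $M(G)$, so $G$ is exceptional. Near each of our two choices we can take algebraically independent distances. The corresponding realisations become generic after we apply a generic isometry and rescale the normals generically. The first is globally rigid and the second is not. \eproof

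\section{Algorithmic considerations}\label{sec:alg}

The conditions of Theorem \ref{main} can be checked in deterministic polynomial time. The algorithms of \cite{JO} compute $r$, and so decide whether $G$ is rigid and whether it is exceptional. They also test independence in the count matroid $M_S(G)$, once the bar components have been contracted. The components of $M_S(G)$ can be read off from the fundamental circuits of a base, after which $\gamma$ is easy to evaluate.

The functions $Y\mapsto r(E(Y))$ and $\gamma$ are submodular. The parts of a split are unions of single bars and of components of the graph formed by the lines and angles. Hence we can find a loose split, if there is one, by minimising $r(E(Y))+r(E(X\sm Y))$ over such unions, once for each way of prescribing one member on each side. For mirrors we minimise $\kappa$ in the same way. In case (M1) we prescribe a line or two bars on each side, and in case (M2) we try each line $\ell_0$ and prescribe one member on each side. This requires polynomially many submodular function minimisations, each of which takes polynomial time \cite{GLS}.

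\section{Closing remarks}\label{sec:close}

Theorem \ref{main} implies that global rigidity is a generic property of every point-line graph with at least four vertices which is not exceptional. Our proof also shows that a globally rigid generic realisation of such a graph has no non-trivial complex solutions. Theorem \ref{nongeneric} shows that the theorem of Gortler, Healy and Thurston \cite{GHT}, that global rigidity is generic for bar-joint frameworks, does not extend to all point-line frameworks. A similar failure occurs in low rank matrix completion \cite{JJT}.

We have not determined the exceptional graphs for which {\em every} generic realisation is globally rigid. One example is $K_{3,3}$, with three points and three lines: as in the proof of Lemma \ref{three}(b), each line gives a linear equation for the inverse Gram matrix of the triangle of points, and three such equations determine it. The other exceptional graphs with three lines arise from $K_{3,3}$ by adding points of degree two, and we expect that there are no further examples.

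\begin{conj}
Every exceptional graph with at least four lines has a generic realisation which is not globally rigid.
\end{conj}

As observed in \cite{JO}, global rigidity may depend on conventions which make no difference to rigidity. If angles are prescribed together with their signs then the conditions of Theorem \ref{main} remain sufficient, but a mirror need not give an equivalent framework. If lines are unoriented and distances are unsigned then further partial symmetries appear. We leave the characterisation of global rigidity under these conventions open.

\begin{thebibliography}{99}

\bibitem{CJK} K. Clinch, B. Jackson and P. Keevash, Global rigidity of 2-dimensional direction-length frameworks, arXiv:1607.00508. Revised version in J. Combin. Theory Ser. B 145 (2020).

\bibitem{C} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{E+} Y. Eftekhari, B. Jackson, A. Nixon, B. Schulze, S. Tanigawa and W. Whiteley, Point-hyperplane frameworks, slider joints, and rigidity preserving projective transformations, J. Combin. Theory Ser. B 135 (2019), 44--74.

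\bibitem{G} D. Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, Amer. J. Math. 132 (2010), 897--939.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, The ellipsoid method and its consequences in combinatorial optimization, Combinatorica 1 (1981), 169--197.

\bibitem{GJN} H. Guler, B. Jackson and A. Nixon, Global rigidity of 2-dimensional linearly constrained frameworks, arXiv:1906.10926.

\bibitem{H} B. Hendrickson, Conditions for unique graph realizations, SIAM J. Comput. 21 (1992), 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, J. Combin. Theory Ser. B 94 (2005), 1--29.

\bibitem{JJS} B. Jackson, T. Jord\'an and Z. Szabadka, Globally linked pairs of vertices in equivalent realizations of graphs, Discrete Comput. Geom. 35 (2006), 493--512.

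\bibitem{JJT} B. Jackson, T. Jord\'an and S. Tanigawa, Combinatorial conditions for the unique completability of low-rank matrices, SIAM J. Discrete Math. 28 (2014), 1797--1819.

\bibitem{JO} B. Jackson and J. C. Owen, A characterisation of the generic rigidity of 2-dimensional point-line frameworks, J. Combin. Theory Ser. B 119 (2016), 96--121.

\bibitem{Lam} T. Y. Lam, {\em Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005, Chapter VIII.

\bibitem{T} S. Tanigawa, Sufficient conditions for the global rigidity of graphs, J. Combin. Theory Ser. B 113 (2015), 123--140.

\bibitem{W} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, Discrete Comput. Geom. 4 (1989), 75--95.

\end{thebibliography}

\end{document}
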